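# Exact minimax and adaptive sup-norm risks in noisy quantum homodyne tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics, constant included, of the minimax sup-norm risk for estimating a Wigner function from noisy homodyne data over the classes $\mathcal A(\beta,r,L)$, $0<r\le2$. In the physically relevant case $r=2$ the rate is $(\log\log n/n)^{\beta/(2\beta+2\gamma)}$. We also determine the exact cost of adaptation. There is none for $r<2$, while for $r=2$ the factor $\log\log n$ becomes an explicit multiple of $\log n$. Finally, for $r=2$ we find the exact pointwise rate and the correct exponent of the $L^2$ risk.

## 1. Setting and results

A state $\rho$ is a positive operator of trace one on $L^2(\mathbb R)$. Its characteristic function and Wigner function are
$$\chi_\rho(w)=\operatorname{tr}\big(\rho\, e^{i(w_1Q+w_2P)}\big),\qquad W_\rho(z)=\frac1{4\pi^2}\int_{\mathbb R^2}\chi_\rho(w)e^{-iw\cdot z}\,dw .$$
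Put $e_\phi=(\cos\phi,\sin\phi)$. We observe $n$ independent copies of $(Z,\Phi)$, where $\Phi$ is uniform on $[0,\pi]$ and
$$\mathbb E[e^{itZ}\mid\Phi=\phi]=\chi_\rho(te_\phi)\,e^{-\gamma t^2}.\tag{1}$$
The noise level $\gamma>0$ is known. It equals $(1-\eta)/(4\eta)$ for a detector of efficiency $\eta<1$.

For $\beta,L>0$ and $0<r\le 2$, the class $\mathcal A(\beta,r,L)$ consists of the states with
$$\|\chi_\rho\|_{\beta,r}^2:=\frac1{4\pi^2}\int|\chi_\rho(w)|^2e^{2\beta|w|^r}dw\le L .$$
Write
$$\mathcal R_n(\widehat W;\beta,r,L)=\sup_{\rho\in\mathcal A(\beta,r,L)}\mathbb E\|\widehat W-W_\rho\|_\infty,\qquad \mathcal R_n^*=\inf_{\widehat W}\mathcal R_n,\qquad h=\beta+\gamma,\qquad\theta=\frac\beta h .$$

### Previous results

Butucea, Guţă and Artiles [BGA] found the exact *pointwise* minimax risk for $r<2$, building on [BT]. They obtained sharp adaptation for $r<1$ and a partial adaptation result for $r=1$. For $r=2$ they found the pointwise rate $n^{-\theta/2}$ up to a logarithmic factor.

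The best sup-norm results I know of are those of Lounici, Meziani and Peyré [LMP]. They give upper bounds for all $r$ and a Lepski-type adaptive estimator. For $r=2$ they give the lower bound $n^{-\theta/2}(\log n)^{-3/2}$, which determines the rate up to a logarithmic factor. They also give the $L^2$ lower bound $n^{-\theta/2}$. Related upper bounds concern states with spatial decay [ABM] or other sampling schemes [OM].

### New results

For $0<\theta<1$, define a probability density on $\mathbb R$ and its entropy by
$$q_\theta(y)=\frac{\sin\pi\theta}{2\theta(\cosh\pi y+\cos\pi\theta)},\qquad H_\theta=-\int q_\theta\log q_\theta .$$
Set
$$C_*=2^{-3/2}\,L^{(1-\theta)/2}\,h^{-(1+\theta)/2}\exp\Big(-\theta H_\theta-\frac{1-\theta}2H_{1-\theta}\Big).$$

**Theorem 1 (exact minimax risk).** For all $\beta,\gamma,L>0$,
$$\mathcal R_n^*(\beta,2,L)=(C_*+o(1))\Big(\frac{\log\log n}{n}\Big)^{\theta/2}.$$

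For example, $H_{1/2}=\log2$, so when $\beta=\gamma$ the risk is asymptotic to $\frac18\big(L\log\log n/(\beta^3n)\big)^{1/4}$.

For $r<2$, let $T_*$ solve $2\beta T_*^r+2\gamma T_*^2=\log n$. Define
$$\varphi_n(\beta,r,L)=\begin{cases}\Big(\dfrac{L}{4\pi\beta r}\Big)^{1/2}T_*^{1-r/2}e^{-\beta T_*^r},&r<2,\\[3mm] 2C_*\Big(\dfrac{(1-\theta)\log n}{4n}\Big)^{\theta/2},&r=2.\end{cases}$$

**Theorem 2 (exact adaptation).**

(a) There is a sequence of estimators, depending only on $\gamma$, such that $\mathcal R_n(\widehat W_n;\beta,r,L)\le(1+o(1))\varphi_n$ for all $\beta,L>0$ and $0<r\le2$.

(b) For $r<2$, we have $\mathcal R_n^*(\beta,r,L)\sim\varphi_n$.

(c) Suppose a sequence of estimators satisfies $\mathcal R_n(\widehat W_n;\beta',2,1)\le n^{-\beta'/(2\beta'+2\gamma)+o(1)}$ for an unbounded set of values $\beta'$. Then $\mathcal R_n(\widehat W_n;\beta,2,L)\ge(1-o(1))\varphi_n$ for all $\beta,L>0$.

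**Theorem 3 (other losses).** Over $\mathcal A(\beta,2,L)$:

(a) The minimax root mean squared error at any fixed point is of exact order $n^{-\theta/2}$.

(b) The minimax value of $(\mathbb E\|\widehat W-W_\rho\|_2^2)^{1/2}$ is $n^{-\beta/(3\beta+2\gamma)}$, up to a power of $\log n$.

These results also correct two assertions in the June 2015 preprint of [LMP].

* Its Theorem 1 and Corollary 1 state the sup-norm upper bound $Cn^{-\theta/2}$ for $r=2$. Our Theorem 1 shows that an unbounded extra factor is necessary. An entropy factor is missing from Proposition 2 of the preprint.
* It describes its $L^2$ lower bound as optimal up to logarithms. Theorem 3(b) shows that on $\mathcal A(\beta,2,L)$ this bound is too small by a power of $n$.

We do not treat $\gamma=0$, and we do not determine the logarithmic factor in Theorem 3(b).

### Ideas and credit

The link between sup-norm constants and optimal recovery is due to Korostelev [K] and Donoho [D]. In Theorem 1 the answer is *half* the optimal recovery value. The reason is that the bias can be large at only boundedly many places, and a nonlinear clipping rule exploits this.

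We solve the recovery problem with Hirschman's form of the three-lines lemma [H]. A related mixed-norm three-lines problem was solved in [CR]. The use of a heavy-tailed diagonal state to ensure positivity comes from [BGA]. The adaptation arguments follow ideas of Lepski [L] and Brown and Low [BL]. Theorem 3(b) is a tomographic analogue of the effect of unbounded support found in [JL].

### Standard facts

We use the following facts about the Weyl transform (see [F]).

* **(F1)** The map $\tau\mapsto\chi_\tau$ is a bijection from Hilbert–Schmidt operators onto $L^2(\mathbb R^2)$, with $\operatorname{tr}(\tau^*\tau')=\frac1{2\pi}\int\overline{\chi_\tau}\chi_{\tau'}$. Schwartz functions correspond to Schwartz kernels. The operator $\tau$ is self-adjoint exactly when $\chi_\tau$ is *Hermitian*, that is, $\chi_\tau(-w)=\overline{\chi_\tau(w)}$. Multiplying $\tau$ on either side by $Q$ or $P$ acts on $\chi_\tau$ by an operator of the form $-i\partial_a\pm w_b/2$.
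* **(F2)** The function $e^{iw\cdot z}\chi_\tau(w)$ corresponds to $\tau^z=D_z\tau D_z^*$, with $D_z$ unitary. For a state $\rho$ and a positive trace-class $\tau$, we have $\int\operatorname{tr}(\rho\tau^z)\,dz=2\pi\operatorname{tr}\tau$.
* **(F3)** The coherent state at $z$ has Wigner function $N(z,\frac12I_2)$ and Poisson photon number with mean $|z|^2/2$. For every state, $\chi_\rho(w)e^{-|w|^2/4}$ is the characteristic function of a probability measure, the Husimi distribution.

Constants $c,C>0$ may change from line to line. They never depend on $n$ or on the unknown state.

## 2. An extremal problem

A *filter* is a real function $k\in C^\infty(\mathbb R)$ equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Put
$$b_\beta(k)=\|(1-k(s))e^{-\beta s}\|_2,\qquad \kappa_k(y)=\int k(s)e^{\gamma s+isy}ds,\qquad v(k)=\|\kappa_k\|_\infty .$$
Replacing $k$ by $k(\cdot-a)$ multiplies $b_\beta$ by $e^{-\beta a}$ and $v$ by $e^{\gamma a}$. Define
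$$\Omega=\Omega(\beta)=\Big(\frac{2\pi}h\Big)^{(1+\theta)/2}\exp\Big(-\theta H_\theta-\frac{1-\theta}2H_{1-\theta}\Big).$$

Let $p_0(y)=h^{-1}q_\theta(y/h)$ and $p_1(y)=h^{-1}q_{1-\theta}(y/h)$. The harmonic measure of the strip $\{y+ia:0<a<h\}$ at the point $i\gamma$ has density $\theta p_0$ on the lower edge and $(1-\theta)p_1$ on the upper edge. By the definition of $\Omega$,
$$\theta\int p_0\log p_0+\frac{1-\theta}2\int p_1\log\frac{p_1}{2\pi}=\log\frac\Omega{2\pi}.\tag{2}$$
For compactly supported $g$, define the entire function
$$G_g(\zeta)=\frac1{2\pi}\int g(s)e^{-\gamma s-is\zeta}\,ds .$$

**Lemma 1.**

(a) $\inf_k\,[b_\beta(k)+v(k)]\le\Omega$.

(b) For each $\varepsilon>0$ there are a real $g\in C_c^\infty(\mathbb R)$ and $\delta\in(0,1)$ such that, with
$$p(y)=(1-\delta)p_0(y)+\frac{\delta}{\pi(1+y^2)},\tag{3}$$
we have
$$\|ge^{\beta s}\|_2<1,\qquad I:=\int_{\mathbb R}\frac{|G_g|^2}p<1,\qquad\int g>\Omega-\varepsilon .$$

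*Proof.* (a) We may allow complex filters, since taking the real part increases neither $b_\beta$ nor $v$. Fix a filter $k_0$, and give $L^2(e^{-2\beta s}ds)\oplus C_0(\mathbb R)$ the sum norm. The infimum is the distance from $(1-k_0,\kappa_{k_0})$ to the subspace $\{(-f,\kappa_f):f\in C_c^\infty\}$.

By Hahn–Banach, there are a function $g$ and a complex measure $\nu$, with $\|ge^{\beta s}\|_2\le1$ and $\|\nu\|\le1$, that annihilate this subspace and for which the distance equals $\int(1-k_0)g+\int\kappa_{k_0}\,d\nu$. Annihilation means that
$$g(s)=e^{\gamma s}\int e^{isy}\nu(dy).$$
Hence $g\in L^1$, and the distance equals $\int g$.

Let $g_N(s)=g(s)(1-|s|/N)_+$ and $G=G_{g_N}$. On $\mathbb R$, the function $G$ is the convolution of $\nu$ with a Fejér kernel, so $\|G\|_1\le1$. By Plancherel, $\|G(\cdot+ih)\|_2^2\le1/(2\pi)$. Since $G$ is entire and bounded on the strip, subharmonicity gives
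$$\log|G(i\gamma)|\le\theta\int p_0\log|G|+\frac{1-\theta}2\int p_1\log|G(\cdot+ih)|^2 .$$
Jensen's inequality gives $\int p_j\log F\le\int p_j\log p_j+\log\int F$ for $F\ge0$. Together with (2), this yields $|\int g_N|=2\pi|G(i\gamma)|\le\Omega$. Let $N\to\infty$.

(b) Let $u$ be the Poisson integral of the boundary data $\log p_0$ on the lower edge and $\frac12\log(p_1/2\pi)$ on the upper edge. These data are smooth, even, of linear growth, and at most $C-c|y|$. So $u$ is smooth up to the boundary. Comparison with the harmonic functions $C\pm cy$ gives $u(y+ia)\le C-c|y|$.

Let $G_*=e^{u+i\tilde u}$, where $\tilde u$ is the harmonic conjugate vanishing at $i\gamma$. Then $G_*(-\bar\zeta)=\overline{G_*(\zeta)}$, and $G_*(i\gamma)=\Omega/2\pi$ by (2). The function
$$g_*(s)=e^{\gamma s}\int G_*(y)e^{isy}dy$$
is real and smooth. Shifting the contour gives
$$g_*(s)e^{(a-\gamma)s}=\int G_*(y+ia)e^{isy}dy\qquad(0\le a\le h).$$
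Taking $a=h$ shows that $\|g_*e^{\beta s}\|_2=1$. Hence $g_*\in L^1$, and taking $a=\gamma$ shows that $\int g_*=\Omega$.

Take $g(s)=(1-\delta)g_*(s)m(s/N)$, where $m\in C_c^\infty$, $0\le m\le1$ and $m(0)=1$. Then $G_g$ is the convolution of $(1-\delta)G_*$ with a Schwartz approximate identity. As $N\to\infty$, it converges pointwise and stays bounded by $C/(1+y^2)$. By dominated convergence,
$$I\to(1-\delta)^2\int \frac{p_0^2}{p}\le1-\delta,\qquad\int g\to(1-\delta)\Omega .$$
Choose $\delta$ small and then $N$ large. ∎

## 3. Linear estimators

For a filter $k$ and $T\ge1$, let
$$\widehat W_{k,T}(z)=\frac1{4\pi n}\sum_{j=1}^n\int_{\mathbb R}|t|\,k(t^2-T^2)\,e^{\gamma t^2}e^{it(Z_j-z\cdot e_{\Phi_j})}\,dt .$$
By (1), its expectation has Fourier transform $k(|w|^2-T^2)\chi_\rho(w)$. Cauchy–Schwarz gives
$$\|W_\rho-\mathbb E\widehat W_{k,T}\|_\infty^2\le\frac L{4\pi^2}\int\big(1-k(|w|^2-T^2)\big)^2e^{-2\beta|w|^r}dw.\tag{4}$$
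For radial integrands, the substitution $s=|w|^2-T^2$ turns $dw$ into $\pi\,ds$. So for $r=2$ the right side of (4) is at most $\frac L{4\pi}e^{-2\beta T^2}b_\beta(k)^2$.

Write
$$\widehat W_{k,T}-\mathbb E\widehat W_{k,T}=\sigma_TS,\qquad\sigma_T=\frac{e^{\gamma T^2}}{4\pi\sqrt{2n}} .$$

**Lemma 2.** Fix a filter $k$ and $\bar v>v(k)$. There are $C,T_0$ such that the following hold for all states, all $n$ and all $T\ge T_0$.

(a) $\mathbb ES(z)^2\le\bar v^2$ for all $z$, and $\|\nabla S\|_\infty\le2T\|S\|_\infty$.

(b) For all $u>0$,
$$\mathbb P(\|S\|_\infty>u)\le CT^4\exp\Big(-\frac{u^2}{2\bar v^2+Cu/\sqrt n}\Big).$$

(c) For $2<a\le3$ and $u\ge C/\sqrt n$,
$$\int_{\mathbb R^2}\mathbb P(|S(z)|>u)\,dz\le\frac{CT^2}{a-2}\,u^{-2a}.$$

*Proof.* The variable $S(z)$ is $n^{-1/2}$ times a centred sum of $n$ independent copies of $X=\sqrt2\operatorname{Re}\Gamma(Z-z\cdot e_\Phi)$, where
$$\Gamma(x)=\int_{-T^2}^\infty k(s)e^{\gamma s}e^{ix\sqrt{T^2+s}}\,ds .$$

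*The kernel.* Substitute
$$\sqrt{T^2+s}=T+\frac\alpha{2T},\qquad s=\alpha+\frac{\alpha^2}{4T^2},\qquad\alpha>-2T^2.\tag{5}$$
Then $\Gamma(x)=e^{iTx}\int F_T(\alpha)e^{i\alpha x/2T}d\alpha$, with $F_T(\alpha)=(1+\alpha/2T^2)_+\,k(s)e^{\gamma s}$.

For $-2T^2<\alpha\le0$ we have $s\le\alpha/2$, and $F_T$ vanishes for $\alpha\ge C$. Hence $F_T$ is Lipschitz and $|F_T|+|F_T'|\le Ce^{-\gamma|\alpha|/2}$. Also $F_T\to k(\alpha)e^{\gamma\alpha}$ in $L^1$ as $T\to\infty$. Therefore
$$\|\Gamma\|_\infty\to v(k),\qquad|\Gamma(x)|^2\le\frac{C}{1+x^2/T^2}.\tag{6}$$

*The variance.* Put $m(z)=\mathbb EX^2=\mathbb E|\Gamma|^2+\operatorname{Re}\mathbb E\Gamma^2$. By (1) and $|\chi_\rho|\le1$,
$$|\mathbb E\Gamma^2|\le\iint_{s,s'>-T^2}|k(s)k(s')|e^{\gamma(s+s')}e^{-\gamma(\sqrt{T^2+s}+\sqrt{T^2+s'})^2}ds\,ds'\longrightarrow0 .$$
So $\sup_zm(z)\le v(k)^2+o(1)$, uniformly in $\rho$. For large $T$, the bounded function $S$ has spectrum in $\{|w|\le2T\}$. Bernstein's inequality for band-limited functions now completes (a).

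Let $\xi$ be an independent $N(0,\frac12)$ variable. By (F3), $(Z+\xi,\Phi)$ has the law of $(Y\cdot e_\Phi,\Phi)$ for some random vector $Y$ independent of $\Phi$. We also have
$$\frac1{1+x^2/T^2}\le C\,\mathbb E\frac1{1+(x+\xi)^2/T^2},\qquad\frac1\pi\int_0^\pi\frac{d\phi}{1+t^2\cos^2\phi}=\frac1{\sqrt{1+t^2}} .$$
Thus (6) gives $m(z)\le C\,\mathbb E(1+|Y-z|^2/T^2)^{-1/2}$. By Jensen's inequality,
$$\int m(z)^a\,dz\le\frac{CT^2}{a-2}\qquad(2<a\le3).\tag{7}$$

*The tails.* Let $c_0$ be a uniform bound for $|X-\mathbb EX|$. Bennett's inequality gives $\mathbb P(|S(z)|>u)\le2e^{-\Psi(m(z))}$, where
$$\Psi(m)=\frac{nm}{c_0^2}\big[(1+x)\log(1+x)-x\big],\qquad x=\frac{c_0u}{m\sqrt n}.$$
Differentiation gives $-m\Psi'(m)=nmc_0^{-2}[x-\log(1+x)]$. Both square brackets are at least $x^2/(2+2x)$. Hence both $\Psi(m)$ and $-m\Psi'(m)$ are at least
$$E(m,u):=\frac{u^2}{2m+2c_0u/\sqrt n}.$$
Integrating $\Psi'$ from $m(z)$ to $\mu$, we obtain
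$$\mathbb P(|S(z)|>u)\le2\Big(\frac{m(z)}\mu\Big)^3e^{-E(\mu,u)}\quad\text{if } m(z)\le\mu\text{ and }E(\mu,u)\ge3.\tag{8}$$

For (c), take $u\ge12c_0/\sqrt n$ and $\mu=u^2/12$. Then $\mathbb P(|S(z)|>u)\le2(m(z)/\mu)^a$. This follows from (8) if $m(z)\le\mu$, and is trivial otherwise. Now apply (7).

For (b), choose $\varepsilon\in(0,1)$ with $\mu:=(1-\varepsilon)^2\bar v^2>v(k)^2$. If $\|S\|_\infty>u$, then by (a) we have $|S|>(1-\varepsilon)u$ on a disc of radius $\varepsilon/4T$. Markov's inequality, (7) and (8) give
$$\mathbb P(\|S\|_\infty>u)\le CT^2\int\mathbb P\big(|S(z)|>(1-\varepsilon)u\big)dz\le CT^4e^{-E(\mu,(1-\varepsilon)u)},$$
provided $E(\mu,(1-\varepsilon)u)\ge3$. In the remaining case the final bound holds trivially after enlarging $C$. ∎

We will use the following consequence of (b). If $T\to\infty$ and $T^2=O(\log n)$, then uniformly in $\rho$, for every $\bar v>v(k)$,
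$$\mathbb P\big(\|S\|_\infty>\bar v\sqrt{8\log T}\big)\to0,\qquad\mathbb E\|S\|_\infty^2=O(\log T).\tag{9}$$

**Calibration for $r=2$.** Given $\lambda=\lambda_n\in[1,\log n]$, define $T$ and $\psi$ by
$$e^{2hT^2}=\frac{2\pi Ln}\lambda,\qquad\psi=\sqrt{\frac L{4\pi}}\,e^{-\beta T^2}.\tag{10}$$
Direct calculation gives
$$T^2\sim\frac{\log n}{2h},\qquad\psi=2\sqrt\lambda\,\sigma_T,\qquad\Omega\psi=2C_*\Big(\frac\lambda n\Big)^{\theta/2}.\tag{11}$$
By (4), the bias of $\widehat W_{k,T}$ on $\mathcal A(\beta,2,L)$ is at most $b_\beta(k)\psi$.

## 4. Least favourable states

Let $\Lambda=Q^2+P^2$. It has eigenvalues $2j+1$ in the Fock basis. For Hermitian $f\in C_c^\infty(\mathbb R^2)$, let $\tau$ be the operator with $\chi_\tau=f$, and put
$$\|f\|_*=\sum_{|a|+|b|\le4}\|w^a\partial^bf\|_2 .$$
By (F1), $\|\Lambda\tau\Lambda\|_{\rm op}\le\|\Lambda\tau\Lambda\|_{\rm HS}\le C\|f\|_*$. Therefore
$$\pm\tau\le C\|f\|_*\Lambda^{-2}.\tag{12}$$

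Fix $p$ of the form (3), with $0<\delta\le1$. The density $p_0$ is symmetric and unimodal, so it is a scale mixture of centred uniform laws. A uniform law is the distribution of one coordinate of a uniform point on a sphere in $\mathbb R^3$. Hence $p_0$ is the marginal of a rotation-invariant law on $\mathbb R^2$. The Cauchy density is the marginal of $\frac1{2\pi}(1+|y|^2)^{-3/2}$. Mixing these two laws gives a rotation-invariant vector $Y$ with marginal density $p$.

For $R\ge1$, let $\rho_R$ be the mixture of coherent states located at $2RY+\sqrt{R-1/2}\,\xi$, where $\xi\sim N(0,I_2)$ is independent of $Y$. Its Wigner function is the density of $2RY+\sqrt R\,\xi$.

**Lemma 3.**

(a) $\|\chi_{\rho_R}\|_{\beta,r}\to0$ as $R\to\infty$, for every $\beta>0$ and $0<r\le2$.

(b) Under $\rho_R$, the variable $Z$ is independent of $\Phi$ and has density $\pi_R(x)=\frac1{2R}p^R(\frac x{2R})$. Here $p^R(y)\ge c/(1+y^2)$, and $p^R\to p$ pointwise.

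(c) Let $f\in C_c^\infty$ be Hermitian, with $f(0)=0$ and $\|f\|_*\le cR^{-2}$ for a small enough $c$. Then $\chi_{\rho_R}+f$ is the characteristic function of a state. Under this state, $Z$ has conditional density $\pi_R(x)+d_f(x,\phi)$, where
$$d_f(x,\phi)=\frac1{2\pi}\int f(te_\phi)e^{-\gamma t^2-itx}dt .$$

(d) If $f$ vanishes on $\{|w|<T\}$, where $T\ge1$, and $|z|\le R$, then
$$\int\frac{d_f(x-z\cdot e_\phi,\phi)^2}{\pi_R(x)}\,dx\le CRT\,e^{-2\gamma T^2}\|f\|_{C^1}^2 .$$

*Proof.* Part (a) follows from $|\chi_{\rho_R}(w)|\le e^{-R|w|^2/2}$. Part (b) follows from $p^R=p*N\big(0,(R+2\gamma)/4R^2\big)$.

For (c), the mixing density of $\rho_R$ is rotation invariant and at least $cR^{-2}(1+|z|^2)^{-3/2}$. So $\rho_R$ is diagonal in the Fock basis. By (F3) and Jensen's inequality,
$$(\rho_R)_{jj}\ge cR^{-2}\int_0^\infty(1+2u)^{-3/2}\frac{e^{-u}u^j}{j!}\,du\ge cR^{-2}(2j+3)^{-3/2}.$$
Hence $\rho_R\ge cR^{-2}\Lambda^{-2}$, and (12) gives $\rho_R+\tau\ge0$. Also $\operatorname{tr}\tau=f(0)=0$. The formula for the density follows from (1).

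For (d), part (b) bounds the integral by $CR\int(1+x^2)d_f(x,\phi)^2dx$. Now use Plancherel and $\int_T^\infty(1+t^2)e^{-2\gamma t^2}dt\le CTe^{-2\gamma T^2}$. ∎

Fix $\varepsilon\in(0,\Omega)$. Take $g,p,I$ from Lemma 1(b) and $T,\psi$ from (10). Let $W_\circ$ and $\mathbb P_\circ$ be the Wigner function of $\rho_T$ and the law of the sample under $\rho_T$. For $|z|\le T/\log T$, set
$$f(w)=4\pi\psi\,g(|w|^2-T^2),\qquad\chi_z(w)=\chi_{\rho_T}(w)+e^{iw\cdot z}f(w).$$
The corresponding Wigner function is $W_z=W_\circ+V(\cdot-z)$, where
$$V(x)=\psi\int g(s)\,J_0\big(|x|\sqrt{T^2+s}\big)\,ds\tag{13}$$
and $J_0$ is the Bessel function. In particular $V(0)=\psi\int g$.

**Lemma 4.** For large $n$, each $\chi_z$ defines a state in $\mathcal A(\beta,2,L)$. Let $\mathbb P_z$ be the law of the sample under this state. Uniformly in $z$,
$$\mathrm{KL}(\mathbb P_z,\mathbb P_\circ)=(2I+o(1))\lambda .$$
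If $\lambda\to\infty$ and $I<I'<1$, then, uniformly in $z$ and in events $A$,
$$\mathbb P_z(A)\le e^{2I'\lambda}\,\mathbb P_\circ(A)+o(1).\tag{14}$$

*Proof.* We have $\|e^{iw\cdot z}f\|_*\le T^C\psi=o(T^{-2})$ and $\|f\|_{\beta,2}=\sqrt L\,\|ge^{\beta s}\|_2<\sqrt L$. The first claim follows from Lemma 3(a) and (c).

By (11), $4\pi\psi e^{-\gamma T^2}=\sqrt{2\lambda/n}$. The substitution (5) gives
$$d_f(x,\phi)=\frac{\sqrt{2\lambda/n}}T\operatorname{Re}\Big[e^{-iTx}G^T\Big(\frac x{2T}\Big)\Big],\qquad G^T(y)=\frac1{2\pi}\int_{-2T^2}^\infty g(s)e^{-\gamma s}e^{-i\alpha y}d\alpha .$$
Since $g\in C_c^\infty$, we have $G^T\to G_g$ in the Schwartz space.

Put $y=Z/2T$ and $a=z\cdot e_\Phi/2T$, so that $a\to0$ uniformly. The likelihood ratio of one observation is $1+\Delta$, with
$$\Delta=\sqrt{\frac{8\lambda}n}\;\frac{\operatorname{Re}\big[e^{-2iT^2(y-a)}G^T(y-a)\big]}{p^T(y)} .$$
Lemma 3(b) shows that $\|\Delta\|_\infty\to0$. By dominated convergence it also shows that $G^T(\cdot-a)^2/p^T\to G_g^2/p$ in $L^1$, uniformly in $a$. Using $2(\operatorname{Re}\zeta)^2=|\zeta|^2+\operatorname{Re}\zeta^2$ and the Riemann–Lebesgue lemma, we get
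$$n\,\mathbb E_\circ\Delta^2=(4I+o(1))\lambda .$$
Since $\mathbb E_\circ\Delta=0$, Taylor expansion gives
$$\mathbb E_z\log(1+\Delta)=(\tfrac12+o(1))\mathbb E_\circ\Delta^2,\qquad\mathbb E_z\log^2(1+\Delta)=O(\mathbb E_\circ\Delta^2).$$
So under $\mathbb P_z$, the log-likelihood ratio of the sample has mean $(2I+o(1))\lambda$ and variance $O(\lambda)$. If $\lambda\to\infty$, Chebyshev's inequality shows that it exceeds $2I'\lambda$ with probability $o(1)$. This proves (14). ∎

## 5. Proof of Theorem 1

Use (10) with $\lambda=\log\log n$, so that $2\lambda\sim4\log T$. By (11), we must prove that $\mathcal R_n^*\sim\Omega\psi/2$.

### Lower bound

Let $z_1,\dots,z_M$ be the points of $\frac{\log T}T\mathbb Z^2$ in the disc of radius $T/\log T$. Then $\log M\sim4\log T\sim2\lambda$.

Since $J_0$ vanishes at infinity, (13) gives, for $i\ne j$ and large $n$,
$$\|W_{z_i}-W_{z_j}\|_\infty\ge V(0)-|V(z_i-z_j)|\ge(\Omega-\varepsilon)\psi .$$
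For any estimator, the events $A_j=\{\|\widehat W-W_{z_j}\|_\infty<(\Omega-\varepsilon)\psi/2\}$ are therefore disjoint. By (14),
$$\frac1M\sum_j\mathbb P_{z_j}(A_j)\le\frac{e^{2I'\lambda}}M+o(1)\to0 .$$
Hence $\mathcal R_n^*\ge(1-o(1))(\Omega-\varepsilon)\psi/2$.

### Upper bound

We first show that the bias is large only near boundedly many points.

**Lemma 5.** Fix a filter $k$ and $\varepsilon>0$. There are $N,D$ such that, for large $n$ and every $\rho\in\mathcal A(\beta,2,L)$, the set
$$\{z:|W_\rho(z)-\mathbb E\widehat W_{k,T}(z)|>\varepsilon\psi\}$$
is covered by $N$ discs of radius $D/T$.

*Proof.* With $s=|w|^2-T^2$, put
$$F(w)=\frac{\chi_\rho(w)e^{\beta|w|^2}}{2\pi\sqrt L},\qquad u_z(w)=\pi^{-1/2}(1-k(s))e^{-\beta s}e^{iw\cdot z}.$$
Then $\|F\|_2\le1$ and $W_\rho(z)-\mathbb E\widehat W_{k,T}(z)=\psi\langle F,u_z\rangle$. For large $T$,
$$\langle u_z,u_{z'}\rangle=\int(1-k(s))^2e^{-2\beta s}J_0\big(|z-z'|\sqrt{T^2+s}\big)\,ds,$$
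and $\sqrt{T^2+s}\ge T/2$ on the support of the integrand. So we can choose $D$ such that $|\langle u_z,u_{z'}\rangle|\le\varepsilon^2/2$ whenever $|z-z'|\ge D/T$.

Suppose $z_1,\dots,z_N$ are $D/T$-separated points of the set. For suitable signs,
$$N^2\varepsilon^2\le\Big\|\sum_j\pm u_{z_j}\Big\|_2^2\le Nb_\beta(k)^2+\frac{N^2\varepsilon^2}2 .$$
Thus $N\le2b_\beta(k)^2/\varepsilon^2$. A maximal separated subset provides the centres of the cover. ∎

Fix $\varepsilon>0$. By Lemma 1(a), choose a filter $k$ such that $b=b_\beta(k)$ and $v=v(k)$ satisfy $b+v\le\Omega+\varepsilon$. Choose translates $k_+$ and $k_-$ of $k$ with $b_\beta(k_+)<\varepsilon$ and $v(k_-)<\varepsilon$. Put
$$U=\widehat W_{k,T}/\psi,\qquad U_\pm=\widehat W_{k_\pm,T}/\psi,\qquad\overline W=W_\rho/\psi .$$

**The estimator.** Let
$$\ell(z)=\frac\Omega2+\big(|U(z)-U_-(z)|-v\big)_+ .$$
Let $\widehat U(z)$ be the point of $[U_-(z)-\ell(z),\,U_-(z)+\ell(z)]$ nearest to $U_+(z)$. We estimate $W_\rho$ by $\psi\widehat U$.

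Consider the deterministic set
$$\mathcal S=\{|\mathbb EU-\overline W|>\varepsilon\}\cup\{|\mathbb EU_--\overline W|>\varepsilon\}.$$
By Lemma 5, for each $\delta>0$ it is covered by $N_\delta$ discs of radius $\delta/T$, with $N_\delta$ independent of $n$ and $\rho$. For each of our three filters, Lemma 2(a) and (9) give
$$\mathbb E\sup_{\mathcal S}|S|\le CN_\delta+C\delta\sqrt{\log T}.$$
Since $\delta$ is arbitrary, the left side is $o(\sqrt{\log T})$.

We have $\psi/\sigma_T\sim\sqrt{8\log T}$. So the last estimate and (9) show that the following event has probability $1-o(1)$, uniformly in $\rho$:
$$\|U-\mathbb EU\|_\infty\le v+\varepsilon,\qquad\|U_--\mathbb EU_-\|_\infty\le\varepsilon,$$
$$\sup_{\mathcal S}|U-\mathbb EU|\le\varepsilon,\qquad\sup_{\mathcal S}|U_+-\mathbb EU_+|\le\varepsilon .$$
On this event we consider two cases.

* If $z\notin\mathcal S$, then $|U_--\overline W|\le2\varepsilon$ and $|U-\overline W|\le v+2\varepsilon$. Hence $\ell\le\Omega/2+4\varepsilon$, and so $|\widehat U-\overline W|\le\Omega/2+6\varepsilon$.
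* If $z\in\mathcal S$, then $|U_+-\overline W|\le2\varepsilon$ and $|U-\overline W|\le b+\varepsilon$. Hence
$$|U_+-U_-|\le3\varepsilon+b+|U-U_-|\le\ell+\Omega/2+4\varepsilon .$$
So $|\widehat U-U_+|\le\Omega/2+4\varepsilon$, and again $|\widehat U-\overline W|\le\Omega/2+6\varepsilon$.

The value $\widehat U$ always lies between $U_-$ and $U_+$. By (4) and (9), $\|\widehat U-\overline W\|_\infty$ therefore has bounded second moment. So the complementary event contributes $o(1)$ to its expectation.

We conclude that $\mathcal R_n^*\le(\Omega/2+6\varepsilon+o(1))\psi$. Letting $\varepsilon\to0$ in both bounds proves Theorem 1. ∎

## 6. Proof of Theorem 2

For $r<2$, put
$$B(T)^2=\frac L{4\pi^2}\int_{|w|>T}e^{-2\beta|w|^r}dw\sim\frac{L}{4\pi\beta r}\,T^{2-r}e^{-2\beta T^r}.$$
If $T^2=T_*^2+O(\log T_*)$, then $T^r-T_*^r\to0$, and so
$$B(T)\sim\varphi_n,\qquad e^{-\beta T^r}=o(\varphi_n).\tag{15}$$

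### Part (a)

Fix an integer $m\ge2$ and put $\varepsilon=1/m$. Let $\mathcal K_m$ be the set of parameters with $\beta,L\in[1/m,m]$ and $r\in[1/m,2-1/m]\cup\{2\}$. We construct an estimator such that
$$\limsup_{n\to\infty}\ \sup_{\mathcal K_m}\ \frac{\mathcal R_n}{\varphi_n}\le(1+\varepsilon)^2e^{\gamma\varepsilon}.\tag{16}$$
Letting $m=m_n\to\infty$ slowly enough then proves (a). All estimates in this part are uniform on $\mathcal K_m$.

*Choice of filters.* The open sets $\{\beta:b_\beta(k)+v(k)<(1+\varepsilon)\Omega(\beta)\}$ cover $[1/m,m]$, by Lemma 1(a). Take a finite subcover and a Lebesgue number $\delta$ for it. We obtain a map $\beta'\mapsto k[\beta']$, with finitely many values, such that
$$b_\beta(k[\beta'])+v(k[\beta'])\le(1+\varepsilon)\Omega(\beta)\quad\text{if }\beta\in[1/m,m],\ |\beta'-\beta|<\delta.\tag{17}$$
For $\beta'$ outside $[1/m,m]$, we use the filter of the nearest endpoint.

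*The estimator.* Let $T_j^2=\sqrt{\log n}+j\varepsilon$ for $0\le j\le J$, where $J$ is maximal with $T_J^2\le\log n/(2\gamma)$. Put
$$\beta_j=\frac{\log n}{2T_j^2}-\gamma,\qquad k_j=k[\beta_j],\qquad\widehat W_j=\widehat W_{k_j,T_j},\qquad t_j=(1+\varepsilon)v(k_j)\sqrt{2\gamma}\,T_j\sigma_{T_j}.$$
At each $z$, start from $0$ and project successively onto the intervals
$$[\widehat W_j(z)-t_j,\ \widehat W_j(z)+t_j],\qquad j=0,\dots,J .$$
Call the result $\widehat W(z)$.

*An oracle inequality.* Write $B_j=\|\mathbb E\widehat W_j-W_\rho\|_\infty$ and $N_j=\|\widehat W_j-\mathbb E\widehat W_j\|_\infty$. After step $j$, the error is at most $t_j+B_j+N_j$. After a later step $i$, it is at most the larger of the previous error and the distance from $W_\rho(z)$ to the $i$-th interval. That distance is at most $B_i+(N_i-t_i)_+$.

Apply Lemma 2(b) with $\bar v^2=(1+\varepsilon)v(k_i)^2$. At $u=t_i/\sigma_{T_i}$, the fraction in the exponent equals $(1+\varepsilon)\gamma T_i^2+o(1)$. This fraction divided by $u$ is increasing in $u$. Integrating the tail gives
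$$\sum_i\mathbb E(N_i-t_i)_+\le\frac C{\sqrt n}\sum_iT_i^4e^{-\varepsilon\gamma T_i^2}\le\frac C{\sqrt n}=o(\varphi_n).$$
Therefore, for every $j$,
$$\mathbb E\|\widehat W-W_\rho\|_\infty\le\max\Big(t_j+B_j,\ \max_{i>j}B_i\Big)+\mathbb EN_j+o(\varphi_n).\tag{18}$$
By (9), $\mathbb EN_j=o(t_j)$.

*The case $r=2$.* Use (10) with $\lambda=\frac14(1-\theta)\log n$. Then $\varphi_n=\Omega\psi$ and $2\gamma T^2\sim4\lambda$, so $\sqrt{2\gamma}\,T\sigma_T\sim\psi$. Let $j$ be the first index with $T_j\ge T$. Then
$$t_j\le(1+\varepsilon+o(1))e^{\gamma\varepsilon}v(k_j)\psi,\qquad B_i\le b_\beta(k_i)\,e^{-\beta(T_i^2-T^2)}\psi .$$
If $T^2\le T_i^2\le T^2+T$, then $\beta_i\to\beta$, so (17) applies to $k_i$. If $T_i^2>T^2+T$, then $B_i=o(\psi)$. Substituting in (18) gives the bound in (16).

*The case $r<2$.* Let $j$ be the last index with $T_j^2\le T_*^2-\gamma^{-1}\log T_*$. Then $t_j\le Ce^{-\beta T_*^r}=o(\varphi_n)$.

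Each of our finitely many filters satisfies $(1-k(s))^2\le\mathbf 1_{s>0}+C\mathbf 1_{|s|\le C}$. Hence (4) and (15) give, for $i\ge j$,
$$B_i^2\le B(T_j)^2+Ce^{-2\beta(T_j^2-C)^{r/2}}=(1+o(1))\varphi_n^2 .$$
Again (18) gives the bound in (16). ∎

### Part (b)

Only the lower bound remains. Let $T^2=T_*^2+3\gamma^{-1}\log T_*$. Choose a smooth cutoff $0\le\zeta\le1$ that is supported in $[T,3T]$, equals $1$ on $[T+1/T,2T]$, and satisfies $\zeta^{(j)}=O(T^j)$. For $\varepsilon\in(0,1)$, put
$$f(w)=(1-\varepsilon)\frac L{B(T)}\,\zeta(|w|)\,e^{-2\beta|w|^r}.$$
Then
$$\|f\|_{\beta,r}\le(1-\varepsilon)\sqrt L,\qquad\|f\|_{C^1}\le CTe^{-\beta T^r},\qquad\|f\|_*=o(T^{-2}).$$
By Lemma 3, for large $n$ the functions $\chi_{\rho_T}\pm f$ define states in $\mathcal A(\beta,r,L)$. By (15), their Wigner functions at the origin differ by
$$\frac2{4\pi^2}\int f=2(1-\varepsilon+o(1))\varphi_n .$$

By Lemma 3(d), the one-observation chi-square divergence of either state from $\rho_T$ is at most
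$$CT^4e^{-2\gamma T^2-2\beta T^r}=o(1/n).$$
So the total variation distance between the two sample laws tends to $0$. The two-point bound gives $\mathcal R_n^*\ge(1-\varepsilon-o(1))\varphi_n$. ∎

### Part (c)

Apply Lemma 4 with $z=0$ and $\lambda=\frac14(1-\theta)\log n$, so that $\varphi_n=\Omega\psi$. Fix $I'\in(I,1)$. Choose $\beta'$ from the given unbounded set so large that $\theta'=\beta'/(\beta'+\gamma)$ satisfies
$$\theta'-\theta>I'(1-\theta).$$
By Lemma 3(a), $\rho_T\in\mathcal A(\beta',2,1)$ for large $n$.

Let $A=\{\|\widehat W_n-W_\circ\|_\infty>\varepsilon\psi\}$. The hypothesis and Markov's inequality give $\mathbb P_\circ(A)\le n^{-(\theta'-\theta)/2+o(1)}$. Since $e^{2I'\lambda}=n^{I'(1-\theta)/2}$, (14) gives $\mathbb P_z(A)\to0$. Outside $A$,
$$\|\widehat W_n-W_z\|_\infty\ge V(0)-\varepsilon\psi\ge(\Omega-2\varepsilon)\psi .$$
Letting $\varepsilon\to0$ proves (c). ∎

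## 7. Proof of Theorem 3

### Part (a)

Use (10) with $\lambda=1$, so that $\psi\asymp n^{-\theta/2}$. By (4) and Lemma 2(a), $\widehat W_{k,T}$ has pointwise mean squared error $O(\psi^2)$.

Lemma 4 with $z=0$ gives two states in the class whose sample laws have bounded Kullback–Leibler divergence. Their Wigner functions at the origin differ by at least $c\psi$. The two-point method [T, Theorem 2.2] gives the lower bound at the origin. Translating both states gives it at any other point. ∎

### Part (b)

Define $T$ by $e^{(3\beta+2\gamma)T^2}=n$. We show that the minimax squared $L^2$ risk is $e^{-2\beta T^2}$, up to powers of $T$.

*Upper bound.* Fix a filter $k$ and let $F=\mathbb E\widehat W_{k,T}$. By Plancherel, $\|F-W_\rho\|_2^2\le Ce^{-2\beta T^2}$.

Let $\tau$ have characteristic function $k(|w|^2-T^2)$. By (F1), $F(z)=\frac1{2\pi}\operatorname{tr}(\rho\tau^z)$. Since $\Lambda^{-2}$ is trace class, (12) and (F2) give $\|F\|_1\le T^C$ for large $T$.

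Put $t=\sigma_T^{4/3}\asymp e^{-2\beta T^2}$ and $u=t/\sigma_T=\sigma_T^{1/3}$. For large $n$ we have $cn^{-1/6}\le u\le1$. Use the estimator
$$\widetilde W=\widehat W_{k,T}\,\mathbf 1\{|\widehat W_{k,T}|>2t\}.$$
Considering separately the cases $|S|\le u$ and $|S|>u$, we get the pointwise bound
$$|\widetilde W-F|^2\le3t|F|+9\sigma_T^2S^2\,\mathbf 1\{|S|>u\}.$$
Integrating the tail bound of Lemma 2(c) with $a=2+1/\log n$ gives
$$\int\mathbb E\big[S(z)^2\mathbf 1\{|S(z)|>u\}\big]\,dz\le CT^2u^{-2}\log n .$$
Since $\sigma_T^2u^{-2}=t$, we obtain $\mathbb E\|\widetilde W-W_\rho\|_2^2\le T^Ce^{-2\beta T^2}$.

*Lower bound.* Choose a real even $\zeta\in C_c^\infty(\mathbb R^2)$ with $\sum_{l\in\mathbb Z^2}\zeta(w+2\pi l)^2=1$. Let
$$f(w)=T^{-K}\big[\zeta\big(T(w-Te_0)\big)+\zeta\big(T(w+Te_0)\big)\big].$$
Fix $K$ so large that $\|f\|_*=o(T^{-2})$ and $\|f\|_{C^1}\le1/T$. The support of $f$ lies in $\{\,||w|-T|\le C/T\}$. For large $T$ the two bumps are disjoint, so the functions $e^{iw\cdot z}f(w)$, $z\in T\mathbb Z^2$, are orthogonal in $L^2$.

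Let $z_1,\dots,z_M$ be the points of $T\mathbb Z^2$ in the disc of radius $R=Te^{\beta T^2}$. Then $M\asymp e^{2\beta T^2}$. For $\omega\in\{-1,1\}^M$, put
$$\chi_\omega=\frac12\chi_{\rho_R}+\frac1{2M}\sum_{j=1}^Me^{iw\cdot z_j}\big(\chi_{\rho_T}+\omega_jf\big).$$
By Lemma 3(c) and (F2), this defines a mixture of states. By Lemma 3(a) and orthogonality,
$$\|\chi_\omega\|_{\beta,2}\le o(1)+Ce^{\beta T^2}M^{-1/2}\|f\|_2=o(1).$$
So all these states lie in $\mathcal A(\beta,2,L)$ for large $n$.

Under each of them, the conditional density of $Z$ is at least $\pi_R/2$. Flipping $\omega_j$ changes this density by $\pm M^{-1}d_f(x-z_j\cdot e_\phi,\phi)$. By Lemma 3(d), applied with $T-C/T$ in place of $T$, the one-observation chi-square divergence between neighbouring hypotheses is at most
$$CM^{-2}RT^{-1}e^{-2\gamma T^2}\le Ce^{-(3\beta+2\gamma)T^2}=\frac Cn .$$
Neighbouring sample laws therefore have bounded Kullback–Leibler divergence. The perturbations are orthogonal, so Assouad's lemma [T, Theorem 2.12] bounds the minimax squared risk below by
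$$cM\cdot M^{-2}\|f\|_2^2\ge c\,T^{-2K-2}e^{-2\beta T^2}.\qquad∎$$
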